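# A critical energy law for wave fields of arbitrary shape in the focusing MMT model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the amount of energy needed to start a wave collapse in the focusing Majda–McLaughlin–Tabak (MMT) model with dispersion relation $|\xi|^\alpha$, $0<\alpha<1$. For deep-water dispersion, Cousins and Sapsis found by scaling and simulation that a Gaussian of width $L$ has a critical $L^2$ norm proportional to $L^{1/4}$. We prove a law of this form for all time and for wave fields of any shape, with one constant and no assumption of spatial decay. Below the threshold the solution is global, its $H^1$ norm is almost conserved, and its amplitude tends to zero. At a fixed multiple of the threshold, the bound on the transfer to small scales fails. The global result requires only that the scale-invariant norm $\dot H^{(1-\alpha)/2}$ be small, and its bounds are uniform with respect to viscous or hyperviscous damping. For larger fields we give a quadratic functional of the current spectrum that certifies a time window free of collapse, on the line or on a periodic domain.

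## 1. Introduction

Extreme waves appear intermittently in many dispersive systems, often out of a background that gives little warning. Two questions are basic for their prediction: how much energy an event requires, and for how long an event can be ruled out from the present state. The MMT model [2] is a convenient setting for both. It combines deep-water dispersion with four-wave resonances, and simulations of its focusing version show collapses that carry energy rapidly to small scales [3,4].

Cousins and Sapsis [1] examined Gaussian perturbations of width $L$. They observed that, if a critical $L^2$ norm for blow-up exists at one width, scale invariance gives $r_{crit}(L)=L^{1/4}r_{crit}(1)$. They located the threshold numerically and built a statistical predictor on it. Scaling alone does not show that the threshold is positive. Nor does it exclude that other shapes, such as many weak groups that meet after a long time, collapse with far less energy.

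Rigorous global results for this equation assume spatial localization. Ionescu and Pusateri [5] proved global existence and modified scattering for $\alpha=1/2$ and data small in a weighted norm, and other exponents were treated in [6,7]. Such norms are large for widely separated wave groups, however little energy the groups carry.

Ifrim and Tataru [8] introduced a method that dispenses with localization; see also [10]. The closest result to ours is their theorem [9] for defocusing cubic equations with a smooth, strictly convex dispersion relation and data small in the inhomogeneous critical Sobolev space. It does not apply to the MMT model, for two reasons. First, convexity excludes nontrivial four-wave resonances, whereas $|\xi|^{1/2}$ has them, for instance $(-4,49)\leftrightarrow(9,36)$. Second, $|\xi|^\alpha$ has a cusp at the origin, where the group velocity is unbounded. Infinitely many scales of long waves then act on each short wave with equal strength.

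In the present work we prove the critical energy law for arbitrary fields. Our framework comes from [8,9]: narrow frequency bands, densities with quartic corrections, and a bootstrap on bilinear and $L^6$ bounds. It rests in turn on interaction Morawetz identities [11,12] and frequency envelopes [13]. It can be used here because $|\xi|^\alpha$ is concave on each half-line, so that the focusing nonlinearity acts on a narrow band as a defocusing one.

The main addition is an estimate for the combined effect of all longer waves (Section 5). It allows us to assume smallness only in the homogeneous critical norm, with no restriction on the $L^2$ norm. We also make the argument uniform in the damping and adapt it to a finite time horizon, which gives a forecast for large fields.

## 2. The wave model and its critical energy

We consider
$$
iu_t=\Lambda u-|u|^2u-iDu,\qquad \Lambda=|\partial_x|^\alpha,\quad D=\nu|\partial_x|^p,\quad x\in\mathbb R, \tag{1}
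$$
with $0<\alpha<1$, $p>0$ and $\nu\ge0$. This is the focusing MMT model with $\beta=0$. The nonlinear coefficient has been absorbed into $u$. The law of [1] quoted above concerns $\alpha=1/2$, $\nu=0$.

The linear flow is a contraction on every Sobolev space, and $H^1$ is an algebra. Hence (1) has a unique maximal $H^1$ solution, which depends continuously on the data, retains any higher regularity, and continues while its $H^1$ norm is bounded. Its $L^2$ norm does not increase.

Write $\|\cdot\|$ for the spatial $L^2$ norm. To nonzero data $u_0$ we assign a norm and a length,
$$
r=\|u_0\|,\qquad L=\|u_0\|/\|\partial_xu_0\| .
$$
Put $s=(1-\alpha)/2$. The scaling $u\mapsto\lambda^{-\alpha/2}u(t/\lambda^\alpha,x/\lambda)$ preserves the form of (1) and the $\dot H^s$ norm. It multiplies $L$ by $\lambda$ and $r$ by $\lambda^s$.

Fix $0\le\gamma<1/2$. For a horizon $T\in(0,\infty]$ define
$$
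\theta(N)=N^s\min(1,TN^\alpha)^\gamma,\qquad \mathcal P_T(f)=\|\theta(|\partial_x|)f\|^2 . \tag{2}
$$
Thus $\mathcal P_\infty(f)=\|f\|_{\dot H^s}^2$. For $\alpha=1/2$ this is the quadratic part of the Hamiltonian.

**Theorem 1.** *There are $\varepsilon_0,C>0$, depending only on $\alpha,p,\gamma$, with the following property. Let $u_0\in H^1(\mathbb R)$ and $\varepsilon^2:=\mathcal P_T(u_0)\le\varepsilon_0^2$. Then the solution exists at all finite times $0\le t\le T$, and*
$$
\|u(t)\|_{\dot H^\sigma}\le(1+C\varepsilon^2)\|u_0\|_{\dot H^\sigma},\qquad 0\le\sigma\le1, \tag{3}
$$
$$
|u(t,x)|^2\le(1+C\varepsilon^2)\frac{r^2}{L},\qquad \int_0^T\!\!\int|u|^6\,dx\,dt\le C\frac{r^4}{L}. \tag{4}
$$
*If $\nu=0$, the reverse of (3) holds with the factor $1-C\varepsilon^2$. If $T=\infty$, then $\sup_x|u(t,x)|\to0$ as $t\to\infty$.*

Now let $\nu=0$ and $K>1$. Define $r_K(L)$ as the supremum of all $r$ such that every datum of length $L$ and norm at most $r$ gives a global solution with $\|\partial_xu(t)\|\le K\|\partial_xu_0\|$ for $t\ge0$. Such a solution satisfies $|u|^2\le Kr^2/L$.

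**Theorem 2.** *For every $K>1$ there is a constant $0<\kappa_K<\infty$, depending also on $\alpha$, such that*
$$
r_K(L)=\kappa_KL^{(1-\alpha)/2}.
$$

For example, the Gaussian $ce^{-(x/L)^2}$ has length $L$ and $r^2/L=c^2\sqrt{\pi/2}$. Below $r_2(L)$ its amplitude never grows by more than $(2\pi)^{1/4}$. Below $r_{3/2}(L)$ it never grows by more than $1.38$, which is less than the factor $1.5$ used in [1] to detect an extreme event.

## 3. Energy transfers between separated wavenumbers

Until the end of the bootstrap we assume $0\ne\hat u_0\in C_c^\infty(\mathbb R\setminus\{0\})$. We work on a compact interval $J=[0,T']$, $T'\le T$, inside the lifespan, and $\|\cdot\|_q$ denotes the norm of $L^q(J\times\mathbb R)$. Implicit constants depend only on $\alpha,p,\gamma$. We write $f^h(x)=f(x+h)$, $\omega(\xi)=|\xi|^\alpha$ and $\mathcal N(u)=|u|^2u$.

**Bands.** Let $\rho=1.01$. Take a smooth $\phi\ge0$ supported in $[\rho^{-1},\rho]$ and positive inside, and set $\chi=\phi^3/\sum_n\phi^3(\rho^n\cdot)$. Then $\chi^{1/3}$ is smooth.

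A band $j$ consists of a sign and a wavenumber $N_j\in\rho^{\mathbb Z}$. Its multiplier $P_j$ has symbol $\chi_j(\xi)=\chi(\pm\xi/N_j)$. The distance $d(j,k)$ is $|\log_\rho(N_j/N_k)|$ for equal signs and $\infty$ otherwise. Two bands are *adjacent* if $d\le2$ and *separated* if $d\ge3$. A band is *high* if $TN_j^\alpha\ge1$ and *low* otherwise. Put
$$
u_j=P_ju,\qquad w_j=\sum_{d(k,j)\le10}u_k .
$$

**Envelopes.** Let
$$
m_j=\sup_k\|P_ku_0\|\min\{(N_k/N_j)^2,(N_j/N_k)^{s/2}\}.
$$
Then $\|P_ju_0\|\le m_j$, comparable wavenumbers have comparable $m_j$, and
$$
m_k\le(N_k/N_j)^{s/2}m_j\quad(N_k\ge N_j),\qquad
\sum_jW(N_j)^2m_j^2\lesssim\|W(|\partial_x|)u_0\|^2 . \tag{5}
$$
The second bound holds whenever $W$ is nondecreasing and $W(N)/N$ is nonincreasing, by summing geometric series. It applies to $\theta$ and to $N^\sigma$, $0\le\sigma\le1$.

Set $\theta_j=\theta(N_j)$, $\varepsilon_j=\theta_jm_j$ and $\Gamma_j=N_j^{1/2}/\theta_j$. Thus $\Gamma_j=N_j^{\alpha/2}$ for high bands. For $N_j\le N_k$,
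$$
\theta_j/\theta_k\le(N_j/N_k)^s,\qquad \Gamma_j/\Gamma_k\le(N_j/N_k)^{\alpha(1/2-\gamma)}.
$$
Finally, with $\delta=\min\{s/4,\alpha(1/2-\gamma)/2\}$, let
$$
\eta_j=\sup_k\varepsilon_k\min(N_j/N_k,N_k/N_j)^\delta .
$$
Then $\varepsilon_j\le\eta_j$ and $\sum\eta_j^2\lesssim\varepsilon^2$.

**Bootstrap assumptions.** Let $B$ be a large constant, and take $\varepsilon_0$ so small that $B^2\varepsilon_0\le1$. Implicit constants will not depend on $B$. We assume, for all bands, all $h$ and all $t\in J$:

- **(B1)** $\|u_j(t)\|^2+2\int_0^t\|D^{1/2}u_j\|^2\le4m_j^2$.
- **(B2)** $\|u_ju_k^h\|_2\le B\min(\theta_j,\theta_k)m_jm_k$ for separated $j,k$.
- **(B3)** $\|\partial_x(u_j\bar u_k^h)\|_2\le BN_j\theta_jm_j^2$ for adjacent $j,k$.
- **(B4)** $\|u_j\|_6^3\le BN_j^{1/2}m_j^2$.
- **(B5)** $\|Vu_j^h\|_2\le B\varepsilon m_j$ whenever $V$ is a finite sum of consecutive $u_k$ of one sign with $N_k\le\rho^{-3}N_j$.

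We will improve each of these bounds. By Bernstein's inequality, (B1) gives
$$
\|u_j\|_\infty\lesssim\Gamma_j\varepsilon_j,\qquad
\sum_{N_k\le N_j}\|u_k\|_\infty\lesssim\Gamma_j\eta_j,\qquad
\sum_{k\ \mathrm{low}}T^{1/2}\|u_k\|_\infty\lesssim\varepsilon . \tag{6}
$$

The first lemma controls all interactions that leave a narrow band. These include the nontrivial resonances.

**Lemma 3.** *Let $f_j=P_j(\mathcal N(u)-\mathcal N(w_j))$. Then*
$$
\|f_ju_j^h\|_1\lesssim B^2\varepsilon^2m_j^2, \tag{7}
$$
$$
\|P_j\mathcal N(u)\|_2\lesssim B\Gamma_j\eta_jm_j . \tag{8}
$$

*Proof.* We begin with an observation about the relation $\xi_1+\xi_3=\xi_2+\xi_4$. Suppose three of these wavenumbers lie in mutually adjacent bands. They have one sign and moduli in some interval $[M,\rho^4M]$ with $M\in\rho^{\mathbb Z}$. The fourth then has the same sign and modulus in
$$
[(2-\rho^4)M,(2\rho^4-1)M]\subset[\rho^{-5}M,\rho^8M].
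$$
Hence all four bands are within distance $10$ of each other.

Write $N=N_j$ and $U=\sum_{N_k\le N/100}u_k$. Expand $f_j$ into cubic terms whose inputs are $U$ or single bands above $N/100$. By taking limits, (B5) applies to $U$, with an extra factor $2$.

In a nonzero term the largest input band $k_3$ has wavenumber $H\ge N/4$. If there is a second input band, the second largest, $k_2$, has wavenumber comparable to $H$. For each $H$ there are $O(\log(2+H/N))$ terms. For every input band $k$,
$$
m_k\lesssim(H/N)^{s/2}m_j,\qquad \theta_jm_{k_3}\lesssim(N/H)^s\varepsilon_{k_3}. \tag{9}
$$
The operator $P_j$ is a superposition of translations with an integrable kernel, so it is harmless in bounds that are uniform in $h$.

To prove (7), we split the three inputs and $u_j^h$ into two pairs and estimate each pair in $L^2$.

*Two inputs equal $U$.* Then $H\approx N$, and two applications of (B5) give $B^2\varepsilon^2m_j^2$.

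*One input equals $U$.* By the observation, $j,k_2,k_3$ are not mutually adjacent. If $k_2$ is separated from $j$, pair these two and pair $U$ with $k_3$. This gives
$$
B^2\varepsilon\theta_jm_jm_{k_2}m_{k_3}\lesssim B^2\varepsilon^2(N/H)^{s/2}m_j^2 .
$$
Otherwise $H\approx N$. Pair two separated bands, and pair the remaining band with $U$. The same bound results.

*No input equals $U$.* Suppose each of the three pairings of the four bands contains an adjacent pair. Three such pairs form a triangle or share a vertex. In either case all bands are within distance $10$ of $j$, so the term belongs to $\mathcal N(w_j)$ and has been subtracted. Thus some pairing consists of two separated pairs, and (B2) gives
$$
B^2\theta_j\theta(H)m_jm_{k_1}m_{k_2}m_{k_3}\lesssim B^2\varepsilon^2(N/H)^{s/2}m_j^2 .
$$
Summation over $H$ proves (7).

For (8), (B4) bounds $\mathcal N(w_j)$ by $BN^{1/2}m_j^2=B\Gamma_j\varepsilon_jm_j$. A term with two inputs $U$ is bounded by $\|U\|_\infty\|Uu_{k_3}\|_2\lesssim B\varepsilon\Gamma_j\eta_jm_j$.

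Every other term of $f_j$ contains either the pair $U,u_{k_3}$ or two separated input bands. Estimate that pair in $L^2_{t,x}$ and the third input in $L^\infty_tL^2_x$, and use $\|P_j\|_{L^1\to L^2}\lesssim N^{1/2}$. By (9) the result is
$$
\lesssim B\varepsilon N^{1/2}m_{k_3}(H/N)^{s/2}m_j\lesssim B\varepsilon\Gamma_j\eta_j(N/H)^{s/4}m_j,
$$
which is summable. ∎

## 4. Nonlinear interactions within a narrow band

**Densities and fluxes.** The *density with symbol* $a(\xi_1,\dots,\xi_{2n})$ is the multilinear form obtained by inserting $a$ in the Fourier representation of $g_1\bar g_2\cdots g_{2n-1}\bar g_{2n}$. Its spatial integral depends only on the values of $a$ where $\xi_1-\xi_2+\dots-\xi_{2n}=0$.

We write $\mathcal L(g_1,\dots,g_n)$ for any expression $\int\mathcal K(y)\prod g_i^{y_i}\,dy$ with $\int|\mathcal K|\lesssim1$, conjugates being allowed. A smooth compactly supported symbol gives such an expression, also after each variable is rescaled. For wavenumbers of one sign, put
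$$
v(\xi_1,\xi_2)=\frac{\omega(\xi_1)-\omega(\xi_2)}{\xi_1-\xi_2}.
$$

Fix a band $j$ and a smooth function $a(\xi_1,\xi_2)$. Let $M_a$ and $E_a$ be the quadratic densities in $u_j$ with symbols $a$ and $av$. Let $S_a^D$ be the one with symbol $\nu(|\xi_1|^p+|\xi_2|^p)a$.

**Lemma 4.** *If $j$ is high, there are quartic densities*
$$
Q_a=N_j^{-\alpha}\mathcal L(w_j,w_j,w_j,w_j),\qquad R_a=N_j^{-1}\mathcal L(w_j,w_j,w_j,w_j),
$$
*linear in $a$, such that $G=M_a+Q_a$ and $F=E_a+R_a$ satisfy*
$$
\partial_tG+\partial_xF=S,\qquad \|S+S^D_a\|_1\lesssim B^2\varepsilon^2m_j^2,\qquad \|S\|_1\lesssim m_j^2 . \tag{10}
$$
*The constants are bounded by a fixed $C^n$ norm of $a(N_j\,\cdot)$. If $b,e$ are the symbols of $Q_a,R_a$, then at $(\xi,\xi,\xi,\xi)$, for $\xi$ in the frequency interval of $w_j$,*
$$
e-\omega'(\xi)b=-\tfrac12\frac{d}{d\xi}\big[\chi_j(\xi)^2a(\xi,\xi)\big]. \tag{11}
$$

*Proof.* By scaling and reflection, let the band be positive with $N_j=1$. Then $m_j\lesssim\varepsilon$. Put $A=a\chi(\xi_1)\chi(\xi_2)$ and $A_0(\xi)=A(\xi,\xi)$, and let
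$$
\Delta=\xi_1-\xi_2+\xi_3-\xi_4,\qquad \Omega=\omega(\xi_1)-\omega(\xi_2)+\omega(\xi_3)-\omega(\xi_4).
$$
We have $\partial_tu_j=-i\Lambda u_j+iP_j\mathcal N(w_j)+if_j-Du_j$. The first term contributes $-\partial_xE_a$ to $\partial_tM_a$. After symmetrization, the second contributes the quartic density in $w_j$ with symbol $i\mu$, where
$$
2\mu=A(\xi_2+\Delta,\xi_2)+A(\xi_4+\Delta,\xi_4)-A(\xi_1,\xi_1-\Delta)-A(\xi_3,\xi_3-\Delta).
$$

For a function $g$ on $(0,\infty)$ define
$$
\langle g\rangle=\int_0^1\!\!\int_0^1g\big((1-\tau)(1-\tau')\xi_1+\tau(1-\tau')\xi_2+\tau\tau'\xi_3+(1-\tau)\tau'\xi_4\big)\,d\tau\,d\tau' .
$$
On $\Delta=0$ the fundamental theorem of calculus gives
$$
g(\xi_1)-g(\xi_2)+g(\xi_3)-g(\xi_4)=(\xi_1-\xi_2)(\xi_1-\xi_4)\langle g''\rangle . \tag{12}
$$
Since $\omega''<0$, the function $b=-\langle A_0''\rangle/(2\langle\omega''\rangle)$ is smooth on $(0,\infty)^4$. By (12), $\Omega b=\mu$ on $\Delta=0$. Hence $e=(\Omega b-\mu)/\Delta$ is smooth as well. Cut off $b$ and $e$ outside a neighborhood of the frequencies of $w_j$, and let $Q_a,R_a$ have these symbols.

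The dispersive part of $\partial_tQ_a$ has symbol $-i\Omega b$, and $\partial_xR_a$ has symbol $i\Delta e$. Together they cancel $i\mu$. Apart from $-S_a^D$, three kinds of terms remain:

- terms $\mathcal L(f_j,u_j)$, which are bounded by (7);
- the nonlinear part of $\partial_tQ_a$, which by (8) and (B4) is bounded by $\sum_{d(k,j)\le10}\|P_k\mathcal N(u)\|_2\|w_j\|_6^3\lesssim B^2\varepsilon m_j^3$;
- the damping part of $\partial_tQ_a$, which by (B1) is bounded by $\nu\|w_j\|_\infty^2\|w_j\|_2^2\lesssim\varepsilon^2m_j^2$.

Also $\|S_a^D\|_1\lesssim m_j^2$ by (B1). This proves (10).

Finally, differentiate $\Delta e=\Omega b-\mu$ in $\xi_1$ on the diagonal. There $\partial_1\mu=A_0'/2$, which gives (11). ∎

**The energy of one band.** We have $\int|Q_a|\,dx\lesssim\varepsilon^2m_j^2$. Integration of (10) therefore gives
$$
\Big|\int M_a(t)\,dx-\int M_a(0)\,dx+\int_0^t\!\!\int S_a^D\,dx\,dt'\Big|\lesssim B^2\varepsilon^2m_j^2 . \tag{13}
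$$
This also holds for low bands, without any correction. There $f_j$ is handled by (7), and $\mathcal N(w_j)$ contributes $O(T\|w_j\|_\infty^2m_j^2)=O(\varepsilon^2m_j^2)$. Taking $a=1$ improves the constant in (B1) from $4$ to $2$ when $\varepsilon_0$ is small.

**Low bands.** For low $j$ we have $T^{1/2}\|u_j\|_\infty\lesssim\theta_jm_j$. Hölder's and Bernstein's inequalities then give (B2)–(B4), with constants independent of $B$, whenever a low band is involved. For the rest of this section both bands are high.

**The interaction identity.** Let $(G,F,S)$ belong to band $j$. Let $(\tilde G,\tilde F,\tilde S)$ belong to band $k$, translated by $h$. Then
$$
\frac d{dt}\iint_{x>x'}G(x)\tilde G(x')=\int(F\tilde G-G\tilde F)\,dx+\iint_{x>x'}\big(S(x)\tilde G(x')+G(x)\tilde S(x')\big).
$$
Since $\int|G|\,dx\lesssim m_j^2$, it follows from (10) that
$$
\Big|\int_J\!\int(F\tilde G-G\tilde F)\,dx\,dt\Big|\lesssim m_j^2m_k^2 . \tag{14}
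$$

Let $\Phi(\xi_1,\xi_2,\xi_3,\xi_4)$ be smooth near $(\operatorname{supp}\chi_j)^2\times(\operatorname{supp}\chi_k)^2$. Suppose that $\Phi$ and its derivatives in the variables $\xi_{1,2}/N_j$, $\xi_{3,4}/N_k$ are $O(\Phi_*)$. After a cutoff, Fourier inversion writes $\Phi$ as a rapidly convergent superposition of products $a(\xi_1,\xi_2)\tilde a(\xi_3,\xi_4)$ of exponentials. Superposing (14) and sorting by degree, we obtain
$$
|I_4+I_6+I_8|\lesssim\Phi_*m_j^2m_k^2 . \tag{15}
$$
Here $I_4$ is the space-time integral of the density in $(u_j,u_j,u_k^h,u_k^h)$ with symbol
$$
\Phi\cdot\big(v(\xi_1,\xi_2)-v(\xi_3,\xi_4)\big).
$$
The terms $I_6$ and $I_8$ come from $R\tilde M+E\tilde Q-Q\tilde E-M\tilde R$ and $R\tilde Q-Q\tilde R$, respectively.

**Adjacent bands.** Normalize as in Lemma 4, write $m=m_j$ and $w=w_j$, and choose
$$
\Phi=(\xi_1-\xi_4)/\langle\omega''\rangle .
$$
On $\Delta=0$ we have $\Omega=(\xi_1-\xi_2)(v(\xi_1,\xi_2)-v(\xi_3,\xi_4))$. By (12), the symbol of $I_4$ there is $(\xi_1-\xi_4)^2$, so that
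$$
I_4=\|\partial_x(u_j\bar u_k^h)\|_2^2 .
$$

First take $k=j$ and $h=0$, and regard $I_6$ as a sextic form in $w$. By (11), its symbol at $(\xi,\dots,\xi)$ equals
$$
-\tfrac12(\partial_\xi-\partial_\zeta)\big[\chi(\xi)^2\chi(\zeta)^2\Phi(\xi,\xi,\zeta,\zeta)\big]_{\zeta=\xi}
=-\frac{\chi(\xi)^4}{\omega''(\xi)}=\psi(\xi)^6,
$$
where $\psi=\chi^{2/3}|\omega''|^{-1/6}$. This positivity is the only essential use of the focusing sign.

The difference between the sextic symbol and $\prod_{i=1}^6\psi(\xi_i)$ vanishes on the diagonal. On the relevant cube it therefore equals $\sum_{i=1}^5(\xi_i-\xi_{i+1})q_i$ with smooth $q_i$. Consecutive arguments have opposite conjugations, so each factor $\xi_i-\xi_{i+1}$ is a derivative falling on a product $w\bar w^{h'}$. By (B2)–(B4) and Bernstein's inequality,
$$
\big|I_6-\|\psi(-i\partial_x)u\|_6^6\big|\lesssim\sup_{h'}\|\partial_x(w\bar w^{h'})\|_2\,\|w\|_6^3\,\|w\|_\infty\lesssim B^2\varepsilon m^4 .
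$$
Moreover $|I_8|\lesssim\|w\|_\infty^2\|w\|_6^6\lesssim B^2\varepsilon^2m^4$ and $I_4\ge0$. Hence (15) gives $\|\psi(-i\partial_x)u\|_6^6\lesssim m^4$. The multiplier $\chi/\psi=\chi^{1/3}|\omega''|^{1/6}$ is smooth and compactly supported. Undoing the scaling, we find
$$
\|u_j\|_6^6\lesssim N_jm_j^4 . \tag{16}
$$
This is (B4) with a constant independent of $B$, now for all bands.

For general adjacent $j,k$ and any $h$, (16) gives $|I_6|+|I_8|\lesssim m^4$. Then (15) gives (B3) with a constant independent of $B$.

**Separated bands.** Suppose $N_j\le N_k$. The group velocities of the two bands differ by $\gtrsim N_j^{\alpha-1}$, whether or not the signs agree. We may thus choose
$$
\Phi=\big(v(\xi_1,\xi_2)-v(\xi_3,\xi_4)\big)^{-1},\qquad \Phi_*=N_j^{1-\alpha}=\theta_j^2 .
$$
Then $I_4=\|u_ju_k^h\|_2^2$.

If $d(j,k)\ge23$, every band of $w_j$ is separated from every band of $w_k$. In each quartic factor estimate two entries in $L^\infty$, using $N_l^{-\alpha}\|w_l\|_\infty^2\lesssim\varepsilon^2$ for $l=j,k$. Then (B2) gives
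$$
|I_6|+|I_8|\lesssim\varepsilon^2B^2\theta_j^2m_j^2m_k^2 .
$$
If $d(j,k)<23$, then (16) gives $|I_6|+|I_8|\lesssim N_j^{1-\alpha}m_j^4$. In both cases (15) yields
$$
\|u_ju_k^h\|_2\lesssim\theta_jm_jm_k, \tag{17}
$$
which improves (B2).

## 5. The combined effect of long waves

Summing (17) over the bands of $V$ would give the factor $\sum\varepsilon_k$, which the critical norm does not control. To obtain a square sum, we use that long waves of different scales oscillate at different rates as they pass a slowly moving short wave.

**Improvement of (B5).** By (6), the low bands of $V$ contribute $O(\varepsilon m_j)$. By (17), so do the boundedly many bands with $N_k>\rho^{-13}N_j$. We remove both groups. If any band remains, then $j$ is high.

Order the remaining bands by wavenumber, and put $V_l=\sum_{k<l}u_k$. All sums below run over these bands. Define
$$
[f]=\sup_h\max_{d(i,j)\le10}\|fu_i^h\|_2 .
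$$
This seminorm is translation invariant, so convolution with an integrable kernel acts boundedly on it. By (17), (B5) and (B1),
$$
[u_l]\lesssim\varepsilon_lm_j,\qquad [V]+[V_l]\lesssim B\varepsilon m_j,\qquad [f]\lesssim\|f\|_{L^2_tL^\infty_x}m_j .
$$

Let $G,F,S$ be the real parts of the quantities in Lemma 4 for band $j$ and $a=1$, translated by $h$. Their structure gives
$$
\iint|fgG|\lesssim[f][g],\qquad \iint|fgF|\lesssim N_j^{\alpha-1}[f][g].
$$
The quartic part of $G$ obeys the first bound with an extra factor $\varepsilon^2$. Expanding $|V|^2$ and using $\sum[u_l]^2\lesssim\varepsilon^2m_j^2$, we obtain
$$
\|Vu_j^h\|_2^2=2\operatorname{Re}\iint G\sum_lu_l\bar V_l+O(\varepsilon^2m_j^2). \tag{18}
$$

Write $\partial_tu_l=-i\Lambda u_l+ig_l$, where $g_l=P_l\mathcal N(u)+iDu_l$. With $z_l=\Lambda^{-1}u_l$ and $Z=\sum_lz_l\bar V_l$,
$$
\sum_lu_l\bar V_l=i\partial_tZ+\sum_{k<l}z_l\Lambda\bar u_k-\sum_{k<l}z_l\bar g_k+\sum_l(\Lambda^{-1}g_l)\bar V_l . \tag{19}
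$$
We integrate each term against $G$.

*The time derivative.* By (6), $\|Z\|_\infty\lesssim\sum\eta_l^2\lesssim\varepsilon^2$. By (10),
$$
\iint G\,\partial_tZ=\int GZ\,dx\,\Big|_0^{T'}-\iint ZS-\iint F\,\partial_xZ .
$$
The first two terms are $O(\varepsilon^2m_j^2)$. Since $z_l$ and $V_l$ have wavenumbers $O(N_l)$, the third is
$$
\lesssim\sum_l(N_l/N_j)^{1-\alpha}[u_l][V_l]\lesssim B\varepsilon^2m_j^2 .
$$

*The dispersive term.* By Schur's test, its contribution is
$$
\lesssim\sum_{k<l}(N_k/N_l)^\alpha\varepsilon_k\varepsilon_lm_j^2\lesssim\varepsilon^2m_j^2 .
$$

*The nonlinear terms.* By (8) and Bernstein's inequality, $\|P_k\mathcal N(u)\|_{L^2_tL^\infty_x}\lesssim BN_k^\alpha\eta_k^2$. These terms therefore contribute
$$
\lesssim\sum_{k<l}(N_k/N_l)^\alpha B\eta_k^2\varepsilon_lm_j^2+\sum_lB^2\eta_l^2\varepsilon m_j^2\lesssim B^2\varepsilon^3m_j^2 .
$$

*The damping terms.* By (6), their sum is pointwise $O(\nu N_j^p\varepsilon^2)$. By (B1), $\nu N_j^p\|G\|_1\lesssim m_j^2$. They contribute $O(\varepsilon^2m_j^2)$.

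Inserting these bounds in (18) gives
$$
\|Vu_j^h\|_2\lesssim B^{1/2}\varepsilon m_j .
$$
We now fix $B$ large and then $\varepsilon_0$ small. The right-hand sides of (B1)–(B5) are all improved by a factor of at least two.

**Proof of Theorem 1.** For our smooth data, $u$ is bounded in every $H^n$ on compact subintervals of the lifespan. Also $\hat u$ is bounded there, because $\mathcal N(u)\in L^1_x$. Thus, with constants depending on the solution,
$$
\|u_j(t)\|+\|\partial_tu_j(t)\|\le C_nN_j^{1/2}(1+N_j)^{-n},\qquad m_j\ge c\min(N_j^{s/2},N_j^{-2}).
$$
By Hölder's and Bernstein's inequalities, the supremum of the ratios of the two sides of (B1)–(B5) is then continuous in $T'$. It is at most $1/4$ at $T'=0$. Hence (B1)–(B5) hold on every admissible $J$.

Apply (13) with $a=|\xi_1/N_j|^{2\sigma}/\sum_k\chi_k(\xi_1)^2$, multiply by $N_j^{2\sigma}$, and sum using (5). This gives
$$
\Big|\,\|u(t)\|_{\dot H^\sigma}^2+2\int_0^t\|D^{1/2}u\|_{\dot H^\sigma}^2-\|u_0\|_{\dot H^\sigma}^2\Big|\le C\varepsilon^2\|u_0\|_{\dot H^\sigma}^2,
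$$
which proves (3) and, for $\nu=0$, its reverse. The amplitude bound follows from $\sup|f|^2\le\|f\|\,\|f'\|$. By (5), $m_j\lesssim r\min(1,(N_jL)^{-1})$, so (16) gives
$$
\|u\|_6\lesssim\sum_jN_j^{1/6}m_j^{2/3}\lesssim r^{2/3}L^{-1/6}.
$$

General data are $H^1$ limits of data of the class considered, and $\mathcal P_T$ is continuous on $H^1$. After halving $\varepsilon_0$, the bounds pass to the limit by continuous dependence. The $H^1$ bound then excludes breakdown at any finite time $t\le T$.

Finally, let $T=\infty$. The solution is bounded in $H^1$, and $u_t$ is bounded in a fixed negative Sobolev space. By interpolation, $u$ is uniformly continuous in time with values in $L^6_x$. Hence (4) forces $\|u(t)\|_{L^6}\to0$, and the Gagliardo–Nirenberg inequality gives decay of the amplitude. ∎

**Proof of Theorem 2.** Scaling gives $r_K(L)=L^sr_K(1)$. By interpolation, $\|u_0\|_{\dot H^s}\le rL^{-s}$. Theorem 1 with $T=\infty$ therefore shows that $r_K(1)>0$.

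For finiteness we use the small-dispersion argument of [14]. Let $f(x)=e^{-x^2}$ and $u_0=cf$, so that $L=1$. Write $u=c\tilde u(c^2t,x)$. Then
$$
i\tilde u_t=c^{-2}\Lambda\tilde u-|\tilde u|^2\tilde u .
$$
On bounded time intervals, $fe^{itf^2}$ solves this equation up to an error $O(c^{-2})$ in $H^1$. By Gronwall's inequality, $\tilde u$ exists on any such interval for large $c$ and converges to $fe^{itf^2}$ in $H^1$. Now
$$
\|\partial_x(fe^{itf^2})\|^2=\|f'\|^2+4t^2\|f^2f'\|^2 .
$$
Choose $t$ so that this exceeds $K^2\|f'\|^2$, and then choose $c$ large. It follows that $r_K(1)\le c\|f\|<\infty$. ∎

## 6. Short-term prediction with finite background energy

**A certified time window.** Take $\gamma>0$. For every $f\in H^1$, dominated convergence gives $\mathcal P_T(f)\to0$ as $T\to0$. Every wave field, however energetic, thus has a horizon $T>0$ with $\mathcal P_T(u(t))\le\varepsilon_0^2$. This horizon is computed from the current spectrum, without knowledge of the phases, and (3) and (4) hold throughout it. A warning issued whenever $\mathcal P_T>\varepsilon_0^2$ can therefore never miss a collapse occurring within time $T$.

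It also follows that every collapse carries a fixed amount of the critical norm to arbitrarily small scales.

**Corollary 5.** *Let $0<\gamma<1/2$, and suppose that an $H^1$ solution breaks down at $T^*<\infty$. There is $c>0$, depending only on $\alpha,p,\gamma,r$, such that for all $t<T^*$,*
$$
\int_{|\xi|>N(t)}|\xi|^{1-\alpha}|\hat u(t,\xi)|^2\,d\xi\ge\frac{\varepsilon_0^2}2,\qquad N(t)=c\,(T^*-t)^{-\gamma/(s+\alpha\gamma)} .
$$
*Here the Fourier transform is unitary.*

*Proof.* By Theorem 1, $\mathcal P_{T^*-t}(u(t))>\varepsilon_0^2$. The wavenumbers $|\xi|\le N(t)$ contribute at most $c^{2(s+\alpha\gamma)}r^2$, which is below $\varepsilon_0^2/2$ for small $c$. On the remaining wavenumbers $\theta(|\xi|)^2\le|\xi|^{1-\alpha}$. ∎

**Periodic domains.** On a periodic domain waves meet repeatedly, but a finite window can still be certified.

**Proposition 6.** *Consider (1) with period $\ell$. Suppose that $T\le\ell^\alpha$ and that $\varepsilon^2:=\mathcal P_T(u_0)+Tr^2/\ell$ is sufficiently small, depending only on $\alpha,p,\gamma$. Then the $H^1$ solution exists on $[0,T]$, satisfies (3), and obeys*
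$$
|u|^2\le r^2/\ell+(1+C\varepsilon^2)\,r\|\partial_xu_0\| .
$$

*Proof.* Constant data are trivial, and other data can be approximated by trigonometric polynomials. Bands with $\rho N_j<2\pi/\ell$ vanish, and Bernstein's inequality holds uniformly for the others. Two changes to the preceding proof are needed.

First, we include the spatial mean of $u$ in the function $U$ of Lemma 3. Its modulus is at most $r\ell^{-1/2}\le\varepsilon T^{-1/2}$, so it satisfies the bound in (B5) directly. To retain $\|U\|_\infty\lesssim\Gamma_j\eta_j$, add $\varepsilon(TN_j^\alpha)^{-1/2}$ to $\eta_j$ for bands within distance $10$ of a high band. These are the only bands for which (8) is used, and the added terms have square sum $O(\varepsilon^2)$.

Second, we replace the weight $\mathbf 1_{x>x'}$ by the bounded periodic function of $x-x'$ whose derivative is the periodic Dirac mass minus $1/\ell$. For high bands with $N_j\le N_k$, this adds to (14) a term
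$$
O\big(T\ell^{-1}N_j^{\alpha-1}m_j^2m_k^2\big).
$$
Since $TN_j^{\alpha-1}\le T^{1/\alpha}\le\ell$, the bound (14) is unchanged.

The rest of the proof of (3) is the same. The amplitude bound follows from $\sup|f|^2\le\|f\|^2/\ell+\|f\|\,\|f'\|$. ∎

## 7. Discussion and Conclusions

We have shown that the $L^{1/4}$ law found in [1] for Gaussians is a lower bound on the norm needed for collapse by any wave field on the line. No choice of phases, no arrangement of distant groups and no resonant exchange can produce a collapse below it, however long one waits. As a threshold for the transfer to small scales, the law is exact up to its constant. The underlying estimate requires only a small $\dot H^{1/4}$ norm, and it extends to all $0<\alpha<1$.

Several questions are left open. The constants have not been evaluated. The upper bound in Theorem 2 concerns growth of the gradient, and we do not prove that large Gaussians blow up. Power-law damping is covered uniformly in its strength, but the selective Laplacian of [1] is not, so the critical dissipative length found there remains a numerical result. Finally, for a spatially extended field the bound $r/\sqrt L$ can be far above the typical amplitude. In that situation our forecast excludes collapse, but not large waves formed by linear superposition.
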